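\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Aminus}{\mathcal A_{-1}}
\title{A short proof of symmetry and uniqueness\\ for chiral skyrmions in an applied field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We study the planar energy of a chiral magnet with Dzyaloshinskii--Moriya constant $\kappa\ne0$ and applied field $h>0$.
Duan has shown that for $h\ge\kappa^2$, and somewhat beyond, its minimizers of degree $-1$ are the translates of a single Bloch skyrmion.
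We give a short, self-contained proof of this theorem in the same range.
We keep Duan's calibration and replace the analysis of the radial profile, which is the main part of the original proof.
The profile is found by a direct minimization, and the positivity of the calibration follows from two first-order differential inequalities.
No series expansion, Bessel asymptotics, shooting, sliding or continuation is needed.
We also show that the monotone profile is unique for all values of the parameters.
\end{abstract}
\tableofcontents

\section{Introduction}

Chiral skyrmions are localized magnetization patterns of nonzero degree, which the Dzyaloshinskii--Moriya interaction (DMI) keeps from collapsing \cite{BY89,BH94}.
They are modelled by maps $m=(w,m_3)\colon\R^2\to\Sph$, with $w=(m_1,m_2)$, and by the energy
\begin{equation}\label{energy}
E_{\kappa,h}(m)=\int_{\R^2}\Big(\frac12|\nabla m|^2-2\kappa\,w\cdot J\nabla m_3+h(1-m_3)\Big)\dd x,
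\qquad J(x_1,x_2)=(-x_2,x_1).
\end{equation}
The middle term is the usual extension of $\kappa\int m\cdot\curl m$ to maps with $m-e_3\in H^1$. The admissible class is
\[
\Aminus=\{m\colon\R^2\to\Sph:\ m-e_3\in H^1,\ Q(m)=-1\},\qquad
Q(m)=\frac1{4\pi}\int_{\R^2} j\dd x,
\]
where $j=m\cdot(\partial_1m\times\partial_2m)$.

Melcher \cite{Mel14} proved that minimizers exist for $h>\kappa^2$.
Their symmetry and uniqueness were left open in \cite{Mel14,DM17,LM18} and were established by Duan \cite{Duan}, who used a calibration built from a radial profile.
Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} treat the easy-axis model without field by a calibration of the same type.
Li \cite{Li} allows both field and anisotropy and constructs the profile by shooting; for \eqref{energy}, the classification in \cite{Li} requires $h\ge16\kappa^2/9$.

This paper gives a simpler proof of the two main theorems of \cite{Duan}. Profiles are defined in \eqref{ode} below.

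\begin{theorem}[Symmetry and uniqueness]\label{main}
Let $\kappa\ne0$, $h\ge\kappa^2$ and $\mu=|\kappa|/\sqrt h$.
There is exactly one profile $f_\mu$ with parameter $\mu$. It is smooth on $[0,\infty)$, and $f_\mu'(0)<0$.
Up to null sets, the minimizers of $E_{\kappa,h}$ on $\Aminus$ are exactly the maps
\begin{equation}\label{family}
x\longmapsto\Big(\operatorname{sign}(\kappa)\sin f_\mu(\sqrt h\,|x-x_0|)\,\frac{J(x-x_0)}{|x-x_0|},\ \cos f_\mu(\sqrt h\,|x-x_0|)\Big),\qquad x_0\in\R^2 .
\end{equation}
Each of them is smooth on $\R^2$ and equals $-e_3$ precisely at $x_0$, so that it determines $x_0$.
Each is invariant under simultaneous rotation of the plane about $x_0$ and of the sphere about $e_3$.
\end{theorem}

\begin{theorem}[The range of the calibration]\label{range}
For every $\mu>0$ there is exactly one profile $f_\mu$, and $a_0(\mu)=-f_\mu'(0)$ is continuous and strictly decreasing in $\mu$.
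There is $\mu_{\rm cal}\in(1,4/\pi)$ such that $a_0(\mu)\ge1$ if and only if $\mu\le\mu_{\rm cal}$.
The conclusions of Theorem~\ref{main} hold whenever $0<|\kappa|/\sqrt h\le\mu_{\rm cal}$.
If $0<h<\pi^2\kappa^2/16$, then $\inf_{\Aminus}E_{\kappa,h}=-\infty$.
\end{theorem}

In \cite{Duan} the first sentence of Theorem~\ref{range} is proved for $\mu\le\sqrt2$. We use no result of the papers above.

\paragraph{Strategy and new ingredients.}
Duan's calibration works when $-f'$, $(\sin f)/r$ and $2\sin(f/2)$ are the sides of a nondegenerate triangle at every radius $r$.
The difficulty is to produce a profile $f$ and to prove these inequalities.
In \cite{Duan} this takes expansions at $0$ and $\infty$, a sliding argument with a specially tuned supersolution, and a continuation in $\mu$.
The continuation rests on compactness and nondegeneracy results, and starts from an existence theorem of Ibrahim and Shimizu \cite{IS}.

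We replace all of this by two arguments.
First, we study the cosine $q$ of one angle of the triangle, as a function of the polar angle $t$ on the sphere.
It satisfies a first-order equation with the explicit barrier $\mu\sin(t/2)$.
This settles the critical inequality $q<1$ for $\mu\le1$ in a few lines, without any estimate of $f'(0)$ (Lemma~\ref{upper}).
Second, we minimize the radial energy over the inverse function of $f$, under a constraint on its logarithmic derivative.
Compactness and monotonicity are then automatic (Appendix~\ref{existence}).
For Theorem~\ref{range} we add a comparison principle for profiles (Proposition~\ref{comparison}).

The following ideas are taken from earlier work.
The calibration, which extends the argument of \cite{BP75,Bog76}, and the treatment of equality are those of \cite{Duan}; see also \cite{DMSS,Li}.
We only write the remainder as a sum of two squares and integrate with a cutoff, so that no limits at the poles have to be computed.
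The quantity $S$ of Section~\ref{sec:profile} comes from \cite{LM18,GW21,IS}, and it is studied as a function of the polar angle in \cite[Section~A.2]{Duan}.
Lemma~\ref{stress} is a variant of an argument in \cite[Section~3.2]{IS}.
Our constraint is a differential analogue of the pointwise constraint in \cite{IS}.

\paragraph{Outline.}
Section~\ref{sec:profile} turns the profile equation into a first-order system, which is solved in Appendix~\ref{existence}.
Section~\ref{sec:triangle} proves the triangle inequalities.
Sections~\ref{sec:identity} and~\ref{sec:equality} contain the calibration and its equality case.
Section~\ref{sec:branch} is needed only for Theorem~\ref{range}.
Section~\ref{sec:proofs} collects the results.

\section{Bloch fields and the profile equation}\label{sec:profile}

Let $\mu>0$ and $E_\mu=E_{\mu,1}$. A \emph{profile} is a function $f\in C^2(0,\infty)$ such that
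\begin{equation}\label{ode}
\begin{gathered}
f''+\frac{f'}r=\frac{\sin f\cos f}{r^2}-\frac{2\mu\sin^2f}r+\sin f,\qquad f(0+)=\pi,\quad f(\infty)=0,\quad f'<0,\\
\int_0^\infty\Big(f'^2+\frac{\sin^2f}{r^2}+1-\cos f\Big)r\dd r<\infty .
\end{gathered}
\end{equation}
Its Bloch field is $m_f(x)=(\sin f(|x|)\,Jx/|x|,\ \cos f(|x|))$, with $m_f(0)=-e_3$.

We work with the inverse function $R(t)=f^{-1}(t)$, $0<t<\pi$. Primes on functions of $t$ denote $\mathrm d/\mathrm dt$, and
\[
s=\sin t,\qquad u=\sin\frac t2,\qquad v=\cos\frac t2,\qquad M=2u,\qquad\text{so that}\quad s=Mv,\quad M^2=2(1-\cos t).
\]
For a positive, locally Lipschitz function $R$ on $(0,\pi)$ with $\int_0^\pi R^2s<\infty$, put
\begin{equation}\label{defS}
\theta=-\frac{sR'}R,\qquad S(t)=2\int_0^tRs\,(R-2\mu s).
\end{equation}
If $R=f^{-1}$, we also put $A=-f'(R)=-1/R'$ and $B=s/R$. Then $\theta=B/A$.

\begin{lemma}\label{stress}
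If $S(\pi)=0$ and $\theta\ge1$ almost everywhere on $\{S<0\}$, then $S\ge0$.
\end{lemma}
\begin{proof}
On a component of $\{S<0\}$ the function $R/s$ decreases, because $(\log(R/s))'=-(\theta+\cos t)/s<0$.
So $S'=2Rs^2(R/s-2\mu)$ cannot be first negative and later positive there.
But it must be, since $S$ vanishes at both ends of the component and is negative inside.
\end{proof}

\begin{lemma}[The first-order system]\label{systemlemma}
The inverses of profiles are exactly the positive functions $R\in C^1(0,\pi)$ such that
\begin{equation}\label{system}
\int_0^\pi R^2s<\infty,\qquad S\ge0,\qquad S(\pi)=0,\qquad \theta=\frac s{\sqrt{s^2+S}} .
\end{equation}
They are smooth and satisfy $S=R^2(A^2-B^2)$; in particular $A\ge B$.
The functions $A$ and $B$ are bounded, and they have a common limit $a_0=-f'(0)\in(0,\infty)$ as $t\to\pi$.
\end{lemma}
\begin{proof}
Multiplying by $2r^2f'$ shows that the differential equation in \eqref{ode} is equivalent to
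\[
(R^2A^2-s^2)'=2Rs\,(R-2\mu s).
\]
Moreover, $\int_0^\pi R^2s=2\int_0^\infty(1-\cos f)r\dd r$ by Fubini's theorem.
For a profile the right side of the equation is thus integrable, so $r^2f'^2$ has limits at $0$ and $\infty$.
They vanish because $\int rf'^2\dd r<\infty$.
Hence $R^2A^2-s^2=S$ and $S(\pi)=0$. This gives the formula for $\theta$, and Lemma~\ref{stress} gives $S\ge0$.

Conversely, a solution of \eqref{system} is smooth and has $R'<0$.
From $R(2\mu s-R)\le\mu^2s^2$ we get $0\le S(t)\le2\mu^2\int_t^\pi s^3$. So, as $t\to\pi$,
\begin{equation}\label{logB}
\theta=1+O(s^2),\qquad \big(\log(s/R)\big)'=(\theta+\cos t)/s=O(s).
\end{equation}
Therefore $s/R$ has a limit $a_0\in(0,\infty)$, and $R(\pi-)=0$.
If $R$ were bounded, we would have $S=O(t^2)$ and $-(\log R)'\ge1/(Ct)$ near $0$, which is absurd.
So $R(0+)=\infty$, and $f=R^{-1}$ solves the equation with the required limits.
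Also $\int(rf'^2+r^{-1}\sin^2f)\dd r=\int_0^\pi s(\theta^{-1}+\theta)$ is finite.
Finally, $A=B/\theta\to a_0$ as $t\to\pi$, and $A=\sqrt{s^2+S}/R$ is bounded near $t=0$.
\end{proof}

In particular $m_f$ is Lipschitz. Since $Q(m_f)=\frac12\int_0^\infty f'\sin f\dd r=-1$, it belongs to $\Aminus$.

\begin{proposition}[Existence]\label{exists}
There is a profile for every $\mu>0$.
\end{proposition}

This is proved in Appendix~\ref{existence}, using only the two lemmas above.

\section{The triangle inequalities}\label{sec:triangle}

Fix a profile. Following the law of cosines, define
\[
p=\frac{M^2+A^2-B^2}{2MA},\qquad q=\frac{M^2+B^2-A^2}{2MB},\qquad F=sMq=\frac{R^2M^2-S}{2R}.
\]
Then $A,B,M$ are the sides of a nondegenerate triangle exactly when $|q|<1$. By direct calculation,
\begin{equation}\label{pq}
Ap+Bq=M,\qquad p^2=1-\theta^2+\theta^2q^2 .
\end{equation}
Since $A\ge B$, we have $p>0$ and $0<\theta\le1$. Hence
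\begin{equation}\label{between}
p\ \text{ lies between }\ 1\ \text{ and }\ |q| .
\end{equation}
Using $R'=-1/A$, $(M^2)'=2s$ and \eqref{defS}, we find
\begin{equation}\label{Feq}
F'=-\frac{M^2}{2A}+Rs-s(R-2\mu s)-\frac{A^2-B^2}{2A}=2\mu s^2-Mp .
\end{equation}
As $R$ decreases, $R^2M^2\le2\int_0^tR^2s$. Therefore
\begin{equation}\label{north}
RM\to0,\qquad RF\to0,\qquad F\to0\qquad\text{as }t\to0 .
\end{equation}
Both bounds on $q$ follow from an elementary fact about $C^1$ functions on $(0,\pi)$:
\begin{itemize}
\item[$(\ast)$] \emph{If $Z(0+)=0$ and $Z'\ge0$ wherever $Z<0$, then $Z\ge0$.}
\end{itemize}

\begin{lemma}[The upper bound]\label{upper}
If $\mu\le1$, then $q\le\mu u<1$ on $(0,\pi)$.
\end{lemma}
\begin{proof}
Let $Z=sM(\mu u-q)=\mu s(1-\cos t)-F$.
Since $(s(1-\cos t))'=2s^2-Mu$, equation \eqref{Feq} gives
\begin{equation}\label{Zeq}
Z'=M(p-\mu u).
\end{equation}
Where $Z<0$ we have $q>\mu u$, so $p\ge\min\{1,q\}>\mu u$ by \eqref{between}.
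Now apply $(\ast)$ and \eqref{north}.
\end{proof}

\begin{lemma}[The lower bound]\label{lower}
For every $\mu>0$ we have $q>-1$, that is, $A<M+B$, on $(0,\pi)$.
\end{lemma}
\begin{proof}
Since $S(\pi)=0$, $R$ decreases and $s^2\le4uv^2$,
\begin{equation}\label{Sbound}
S(t)\le4\mu R(t)\int_t^\pi s^2\le\frac{32}3\,\mu Rv^3 .
\end{equation}
Let $\Lambda=RsM(1+q)=R(F+sM)$. Then $\Lambda(0+)=0$ by \eqref{north}.
From \eqref{pq}, \eqref{Feq} and $(sM)'=M(3v^2-1)$ we get
\[
\Lambda'=RM\Big(4\mu uv^2+3v^2-1-\frac{M+B}A\Big).
\]
Consider a point where $\Lambda\le0$. There $A\ge M+B$, and $S\ge-2RF\ge2RsM=8Ru^2v$.
By \eqref{Sbound} this forces $4\mu v^2\ge3u^2$. Hence
\[
\frac{\Lambda'}{RM}\ge3u^3+3v^2-2=1-3u^2(1-u)>0 .
\]
By $(\ast)$, $\Lambda\ge0$. A zero of $\Lambda$ would be a minimum with $\Lambda'>0$, so $\Lambda>0$.
\end{proof}

\section{A pointwise identity and its integration}\label{sec:identity}

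In this section and the next we assume that $|q|<1$ on $(0,\pi)$.
By \eqref{pq}, $0<p<1$. The angles $\alpha=\arccos p$ and $\beta=\arccos q$ are smooth in $t$, and \eqref{pq} becomes
\begin{equation}\label{triangle}
Ae^{i\alpha}+Be^{-i\beta}=M .
\end{equation}
As $M>0$ and $e^{i\alpha}\notin\R$, the numbers $e^{i\alpha}$ and $e^{-i\beta}$ are linearly independent over $\R$.
Put $H=\cos(\alpha+\beta)$.

Let $m\in\Aminus$ and $\Omega=\{m\ne\pm e_3\}$. Outside $\Omega$ we have $\nabla m=0$ almost everywhere.
On $\Omega$ write $m=(\sin t\,Jn,\cos t)$ with $0<t<\pi$ and $|n|=1$; functions of $t$ are evaluated at $t(x)$.
The vectors $\tau_1=(\cos t\,Jn,-\sin t)$ and $\tau_2=(-n,0)$ are orthonormal, with $\tau_1\times\tau_2=m$.
Define $a,b,c,d$ almost everywhere on $\Omega$ by
\[
(n\cdot\nabla)m=-a\tau_1+d\tau_2,\qquad (Jn\cdot\nabla)m=c\tau_1+b\tau_2 .
\]
Then $j=-ab-cd$, and the energy density of $E_\mu$ is
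\[
e_\mu=\tfrac12(a^2+b^2+c^2+d^2+M^2)-2\mu s^2a .
\]
For a smooth function $\Psi(t)$, the chain rule gives
\begin{equation}\label{chain}
(n\cdot\nabla)(\Psi n)=-\Psi'a\,n+\frac\Psi s\,d\,Jn,\qquad
(Jn\cdot\nabla)(\Psi n)=\Psi'c\,n+\frac\Psi s\,b\,Jn .
\end{equation}
For $m=m_f$ we have $n=x/|x|$ and $(a,b,c,d)=(A,B,0,0)$.

\begin{lemma}[Calibration identity]\label{calibration}
Almost everywhere on $\Omega$,
\[
e_\mu=Hj+\Big(\frac Fs\,b-F'a\Big)+\mathcal R,\qquad
\mathcal R=\frac12\big|ae^{i\alpha}+be^{-i\beta}-M\big|^2+\frac12\big|ce^{i\alpha}+de^{-i\beta}\big|^2 .
\]
Moreover, $\mathcal R=0$ if and only if $(a,b,c,d)=(A,B,0,0)$.
\end{lemma}
\begin{proof}
Expanding the squares gives $\mathcal R=\frac12(a^2+b^2+c^2+d^2+M^2)-Hj-Mpa-Mqb$.
Now use $Mq=F/s$ and \eqref{Feq}.
The last claim follows from \eqref{triangle} and the linear independence.
\end{proof}

\begin{lemma}[Energy identity]\label{integrated}
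For every $m\in\Aminus$,
\[
E_\mu(m)=E_\mu(m_f)+\int_\Omega\mathcal R\dd x+2\,|\{m=-e_3\}| .
\]
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{null}
\int_\Omega\Big(\frac Fs\,b-F'a\Big)\dd x=0,\qquad \int_\Omega Hj\dd x=2\pi\,Q(m)\int_0^\pi H\sin t\dd t .
\end{equation}
First consider arbitrary $F,H\in C_c^\infty(0,\pi)$, viewed as smooth functions on $\Sph$ that vanish near the poles.
The field $Fn$ lies in $H^1$ and vanishes outside a set of finite measure.
So it lies in $W^{1,1}(\R^2)$, and its divergence has integral zero. By \eqref{chain}, this is the first formula.

The second is the classical degree formula (compare \cite{BN95}).
If $\bar H$ is the mean of $H$ over $\Sph$, then $H-\bar H$ times the area form is exact.
Write it as $\mathrm d\sum_k\eta_k\,\mathrm dy_k$, with $\eta_k$ smooth and $y_1,y_2,y_3$ the coordinates of $\R^3$.
Then $(H-\bar H)j=\sum_k\det(\nabla(\eta_k\circ m),\nabla m_k)$.
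Up to additive constants, $\eta_k\circ m$ and $m_k$ are in $H^1(\R^2)$.
So each determinant has integral zero, by density of $C_c^\infty$.

Our functions satisfy $|H|\le1$, $|F|\le sM$ and $|F'|\le(1+2\mu)M$.
Multiply them by cutoffs $\chi_k\in C_c^\infty(0,\pi)$ with $0\le\chi_k\le1$, $\chi_k=1$ on $[1/k,\pi-1/k]$ and $|\chi_k'|\le C/s$.
The resulting integrands over $\Omega$ are bounded by $C(M|\nabla m|+|\nabla m|^2)$, which is integrable because $M=|m-e_3|$.
Dominated convergence proves \eqref{null}.

By Lemma~\ref{calibration}, $\int_\Omega(e_\mu-\mathcal R)$ is therefore the same for all $m\in\Aminus$. For $m_f$ it equals $E_\mu(m_f)$.
The energy outside $\Omega$ is $2|\{m=-e_3\}|$.
\end{proof}

\section{The equality case}\label{sec:equality}

\begin{proposition}\label{classification}
Let $f$ be a profile with $|q|<1$ on $(0,\pi)$.
Then the minimizers of $E_\mu$ on $\Aminus$ are exactly the translates of $m_f$, and $m_f$ is smooth on $\R^2$.
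\end{proposition}
\begin{proof}
By Lemma~\ref{integrated}, $m_f$ and its translates are minimizers, and any minimizer $m$ has $(a,b,c,d)=(A,B,0,0)$ almost everywhere on $\Omega$.
Since $A$ and $B$ are bounded, $m$ has a Lipschitz representative.
So $\Omega$ is open, and it is nonempty because $Q(m)\ne0$.

By \eqref{chain} with $\Psi=R$, the locally Lipschitz map $x\mapsto x-R(t)n$ has zero gradient on $\Omega$.
On a component $U$ of $\Omega$ it equals a constant $x_0$. This means that $x_0\notin U$ and $m=m_f(\cdot-x_0)$ on $U$.
The equality extends to $\partial U$, where $m=\pm e_3$. Hence $\partial U\subset\{x_0\}$, and $U=\R^2\setminus\{x_0\}$.

Finally, compactly supported homotopies preserve the degree. So the minimizer $m=m_f$ is a weak solution of
\[
-\Delta m=|\nabla m|^2m-(I-m\otimes m)(2\mu\curl m-e_3).
\]
As $m_f$ is Lipschitz, the right side is bounded.
Thus $m_f\in C^{1,\gamma}_{\rm loc}$ for $\gamma<1$, and Schauder estimates give smoothness.
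\end{proof}

\section{The radial branch and the calibration range}\label{sec:branch}

\begin{proposition}[Comparison]\label{comparison}
Let $R_1,R_2$ be inverses of profiles with parameters $\mu_1\le\mu_2$. Then $R_1\le R_2$.
In particular, the profile is unique for every $\mu>0$.
\end{proposition}
\begin{proof}
For any profile put $G=A-B$. Then $0\le G<2u$ by Lemma~\ref{lower}, and $G\to0$ at both ends of $(0,\pi)$.
Equation \eqref{ode} gives
\[
G'=\Phi_\mu(R,G):=\frac{2u^2G+s(R-2\mu s)}{RG+s}.
\]
The function $\Phi_\mu$ decreases in $\mu$. Its derivatives in $R$ and in $G$ have the signs of
\[
N=2v^2+4\mu v^2G-G^2\qquad\text{and}\qquad 2u^2+2\mu sR-R^2,
\]
respectively. The first of these does not involve $R$, and the second does not involve $G$.

Along a profile $N>0$. Indeed, \eqref{Sbound} gives $G\le S/(2Rs)\le8\mu v^2/(3u)$, so $N\ge2v^2-(1-\frac32u)G^2$.
This is positive if $u\ge2/3$. Otherwise $G<2u$ gives $N\ge2-6u^2(1-u)>0$.

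Let $\delta=G_1-G_2$, and suppose that $(t_1,t_2)$ is a component of $\{R_1>R_2\}$. On it,
\[
\delta'>\Phi_{\mu_2}(R_2,G_1)-\Phi_{\mu_2}(R_2,G_2)=k\delta,
\]
where $k$ is continuous on $(0,\pi)$, negative near $0$ and positive near $\pi$.
So $\delta\exp(-\int k)$ is strictly increasing on $(t_1,t_2)$, and one of two cases occurs.

\emph{$\delta>0$ near $t_2$.} If $t_2=\pi$, then $\delta$ is positive and increasing near $\pi$, although $\delta\to0$.
If $t_2<\pi$, then $A_1-A_2=\delta>0$ at $t_2$. So $(R_1-R_2)'(t_2)>0$, which is impossible at a right endpoint.

\emph{$\delta<0$ near $t_1$.} If $t_1=0$, then $\delta$ is negative and increasing near $0$, although $\delta(0+)=0$.
If $t_1>0$, we get $(R_1-R_2)'(t_1)<0$ in the same way, which is impossible at a left endpoint.
\end{proof}

We write $R_\mu$ and $a_0(\mu)$ for the inverse and the slope of the unique profile.

\begin{lemma}\label{slope}
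The function $a_0(\mu)$ is strictly decreasing and continuous.
\end{lemma}
\begin{proof}
Let $\mu_1<\mu_2$. Since $a_0=\lim_{t\to\pi}s/R$, Proposition~\ref{comparison} gives $a_0(\mu_1)\ge a_0(\mu_2)$.
Suppose both equal $a_0$. By \eqref{defS} and $S_i(\pi)=0$,
\[
S_i(t)=\Big(\frac{2\mu_ia_0-1}{2a_0^2}+o(1)\Big)(\pi-t)^4\qquad(t\to\pi).
\]
So $S_1<S_2$ near $\pi$. By \eqref{system}, $R_{\mu_1}/R_{\mu_2}$ then decreases strictly to its limit $1$. This contradicts $R_{\mu_1}\le R_{\mu_2}$.

Let $\mu_n\to\mu$ monotonically. Then $R_{\mu_n}$ converges monotonically and eventually lies between $R_{\mu/2}$ and $R_{2\mu}$.
By dominated convergence in the integrated form of \eqref{system}, the limit solves \eqref{system}, so it is $R_\mu$.
The bounds \eqref{logB} are uniform for bounded $\mu$. Integrating them over $(\pi/2,\pi)$ gives $a_0(\mu_n)\to a_0(\mu)$.
\end{proof}

\begin{proposition}[The calibration endpoint]\label{endpoint}
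We have $a_0(1)>1$. If $a_0(\mu)\ge1$, then $|q|<1$ on $(0,\pi)$ and $\mu<4/\pi$.
\end{proposition}
\begin{proof}
As $t\to\pi$, we have $q\to1/a_0$. Since $(u/v)'=1/(2v^2)$, equation \eqref{Zeq} gives, for every $\mu$,
\begin{equation}\label{monotone}
\big(u^3(\mu u-q)\big)'=\frac{u^2}{2v}\,(p-q).
\end{equation}
The function $u^3(\mu u-q)$ tends to $0$ at $t=0$, by \eqref{north}, and to $\mu-1/a_0$ at $t=\pi$.
For $\mu=1$ we have $|q|<1$, so $p\ge q$ by \eqref{pq}, strictly where $S>0$.
Since $R\not\equiv2\mu s$, we have $S\not\equiv0$. Hence $a_0(1)>1$.

Let $a_0\ge1$. By Lemmas~\ref{upper} and~\ref{lower}, it suffices to prove $q<1$ when $\mu>1$.
Put $Y=u^3(1-q)$. By \eqref{monotone},
\[
Y'=\frac{u^2}{2v}\,(p-q)+\frac{u^2v}2\,(3-4\mu u).
\]
The first term is $Y$ times a continuous function, because $p-1=\theta^2(q^2-1)/(p+1)$.
The second is positive before some $t_*\in(0,\pi)$ and negative after it.
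Suppose $Y(t_0)\le0$. An integrating factor shows that $Y<0$ on $(0,t_0)$ if $t_0\le t_*$, and on $(t_0,\pi)$ if $t_0\ge t_*$.
On that interval $1\le p\le q$ by \eqref{between}.
In the first case, \eqref{Feq} gives
\[
\big(sM(1-q)\big)'=M\big(p-1+v^2(3-4\mu u)\big)>0 .
\]
So $sM(1-q)$ is negative and increasing on $(0,t_0)$, contrary to \eqref{north}.
In the second case $Y'<0$, so $1-1/a_0=Y(\pi-)<0$, contrary to $a_0\ge1$. Thus $|q|<1$.

Now $p<1$, and $F$ vanishes at both ends. Integrating \eqref{Feq} gives $\pi\mu=\int_0^\pi Mp<4$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

The substitution $m(x)=\tilde m(\sqrt h\,x)$ turns $E_{\kappa,h}$ into $E_{\kappa/\sqrt h,1}$, and $w\mapsto-w$ changes the sign of $\kappa$.
Both operations are bijections of $\Aminus$.
It is therefore enough to treat $E_\mu$ with $\mu=|\kappa|/\sqrt h$. The translates of $m_f$ then correspond to the maps \eqref{family}.

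\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu\le1$. A profile $f$ exists by Proposition~\ref{exists}, and every profile has $|q|<1$ by Lemmas~\ref{upper} and~\ref{lower}.
Proposition~\ref{classification} identifies the minimizers and shows that they are smooth.
Since $m_f(r,0)=(0,\sin f(r),\cos f(r))$, the profile is smooth up to $r=0$, and $f'(0)<0$ by Lemma~\ref{systemlemma}.
The rotational symmetry and $m_f^{-1}(-e_3)=\{0\}$ are evident from the formula for $m_f$.
If $\tilde f$ is any profile, then $m_{\tilde f}$ is also a minimizer, hence a translate of $m_f$.
Both maps equal $-e_3$ only at the origin, so $\tilde f=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
The first sentence follows from Propositions~\ref{exists} and~\ref{comparison} and Lemma~\ref{slope}.
By Proposition~\ref{endpoint}, $a_0(1)>1>a_0(4/\pi)$, so $a_0(\mu_{\rm cal})=1$ for exactly one $\mu_{\rm cal}\in(1,4/\pi)$.
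For $\mu\le\mu_{\rm cal}$ the same proposition gives $|q|<1$, and the preceding proof applies.

For the last claim we use the construction of \cite[Proposition~7.3]{Duan}.
Let $g(r)=4\arctan e^{-r}$, so that $g'=-2\sin(g/2)$ and $m_g\in\Aminus$.
Cut $m_g$ along $x_2=0$ and insert a strip of height $L$ on which the map equals $m_g(x_1,0)$.
In the strip $(a,b,c,d)=(M,0,0,0)$, so the degree is unchanged and the added energy is
$2L\int_0^\pi(M-2\mu s^2)=(8-2\pi\mu)L$.
For $\mu>4/\pi$ this tends to $-\infty$ as $L\to\infty$.
\end{proof}

\appendix
\section{Existence of a monotone profile for every \texorpdfstring{$\mu>0$}{mu > 0}}\label{existence}

\begin{proof}[Proof of Proposition~\ref{exists}]
For a measurable $\theta\colon(0,\pi)\to[0,1]$ and a number $\lambda\ge0$, put
\[
R(t)=\lambda\exp\int_t^{\pi/2}\frac\theta s,\qquad
I(\theta,\lambda)=\int_0^\pi\Big(\theta+\frac1\theta+(R-2\mu s)^2\Big)s\dd t\in(0,\infty].
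\]
If $R$ is the inverse of a profile $f$, then $I=E_\mu(m_f)/\pi+16\mu^2/3$; this explains the choice of $I$.

\emph{A minimizer exists.} We have $I(1,0)<\infty$.
Along a minimizing sequence $\lambda_n$ is bounded, because $R_n\ge\lambda_n$ on $(0,\pi/2)$.
Pass to a subsequence with $\lambda_n\to\lambda$ and $\theta_n\rightharpoonup\theta$ in $L^2$. Then $R_n\to R$ pointwise.
By the convexity of $z+1/z$ and Fatou's lemma, $(\theta,\lambda)$ is a minimizer.

\emph{It has $\lambda>0$.} Clearly $I(\theta,0)\ge I(1,0)$.
The pair $(1-\varepsilon,\varepsilon^{3/2})$ gives $R=\varepsilon^{3/2}\cot^{1-\varepsilon}(t/2)$.
For this function $\int_0^\pi R^2s\le C\varepsilon^3\int_0^\pi t^{2\varepsilon-1}\dd t\le C'\varepsilon^2$ and $\int_0^\pi Rs^2\ge\pi\varepsilon^{3/2}/4$.
Hence, for small $\varepsilon>0$,
\[
I(1-\varepsilon,\varepsilon^{3/2})-I(1,0)\le\frac{2\varepsilon^2}{1-\varepsilon}+C'\varepsilon^2-\pi\mu\,\varepsilon^{3/2}<0 .
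\]

\emph{It solves \eqref{system}.} As $I$ is finite, $\int_0^\pi R^2s<\infty$. Define $S$ by \eqref{defS}.
Varying $\lambda$ gives $S(\pi)=0$.
For each $t$, the strictly convex function
\[
L_t(z)=s\,(z+1/z)+Sz/s,\qquad 0<z\le1,
\]
has its minimum at $\theta_*(t)=s/\sqrt{s^2+\max\{S,0\}}$.
Let $K\subset(0,\pi)$ be a compact interval and $\eta=(\theta_*-\theta)\mathbf 1_K$.
For $0<\varepsilon<1$ the function $\theta+\varepsilon\eta$ is admissible.
Replacing $\theta$ by it multiplies $R$ by $e^{\varepsilon\psi}$, where $\psi(t)=\int_t^{\pi/2}\eta/s$ is bounded.
So the derivative of $\int_0^\pi(R-2\mu s)^2s$ at $\varepsilon=0$ is $\int_0^\pi S'\psi=\int_KS\eta/s$.
Using convexity for the other part of $I$, we obtain
\[
0\le\limsup_{\varepsilon\downarrow0}\frac{I(\theta+\varepsilon\eta,\lambda)-I(\theta,\lambda)}\varepsilon
\le\int_K\big(L_t(\theta_*)-L_t(\theta)\big)\dd t .
\]
Hence $\theta=\theta_*$ almost everywhere, and $R\in C^1$.
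In particular $\theta=1$ on $\{S<0\}$, so Lemma~\ref{stress} gives $S\ge0$.
Thus $R$ solves \eqref{system}, and by Lemma~\ref{systemlemma} it is the inverse of a profile.
\end{proof}

\end{document}
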